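# Soundness of rqPD from one cone and one loop lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Barthe, Hsu, Ying, Yu and Zhou (POPL 2020) states that every judgment derivable in their quantum relational logic rqPD is valid. We give a short proof in which all thirteen rules for conditionals and loops follow from two immediate inequalities and one lemma. The statement needs one correction: a three-qubit example shows that the frame rule, and with it the theorem, is false as printed. We prove every other rule exactly as printed. We also prove the whole system sound, including the frame rule, once the conditions in a context are read jointly.

## 1. Previous work and what is new

The soundness theorem is Theorem 5.1 of [1]. The only proof we know for the full system is in the appendix of [1]. It gives four separate inductive constructions for the loop rules, using up to five sequences of operators at a time. Each construction sums a series of couplings and then checks its marginals and its expectation. The proof also uses two auxiliary lemmas on partial traces, proved with Schmidt decompositions and maximally entangled operators.

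Related soundness theorems concern different systems. Li and Unruh [2] use separable couplings and have no measurement conditions. Barthe, Gao, Wang and Zhou [3] use partial couplings and optimal transport. The duality-based logics of [4] have very few core rules, but assume almost sure termination, which rqPD does not.

This paper makes two contributions.

1. **A simpler proof (§3).** Validity becomes positivity for a closed convex cone. Each loop rule then reduces to an inequality about a single iteration, and one lemma finishes all of them. We sum no series of couplings, use no duality theorem, add no termination hypothesis, and use no lemma of [1].
2. **A necessary correction (§4).** The printed system derives an invalid judgment, even one with empty context. So the printed statement cannot be proved, and Theorem 1 is a corrected form of it. We have not seen this error reported.

Several ingredients are borrowed. Reading a judgment as a bound on a transport cost is familiar from [3, 5, 6], and membership in our cone is a "lifting with defect" in the sense of [3]. Compactness of couplings is used for loops in [5]. One-sided loop rules are obtained from a general two-sided rule in [7]. The witnesses for the atomic rules and for Frame, and the product coupling of unmatched branches, come from [1].

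## 2. The logic and the theorem

### States and programs

All Hilbert spaces are finite-dimensional. A *state* is a positive operator of trace at most 1, and a *predicate* is an operator $0\le A\le I$. A joint state $\rho$ of a left and a right system has marginals $\rho_1=\operatorname{tr}_2\rho$ and $\rho_2=\operatorname{tr}_1\rho$, and is called a *coupling* of them. Superscripts on states are indices.

We identify a program with its denotation, a completely positive, trace-nonincreasing linear map. It is *lossless* if it preserves trace. A star denotes the dual map. The *atomic* programs are skip, initialisations, unitaries and general channels, all of which are lossless.

A measurement $E$ is a family of maps $E_m\alpha=M_m\alpha M_m^\dagger$ whose sum preserves trace. The standard semantics [8] of the other constructs is

$$P;P'=P'P,\qquad \mathbf{if}(E,(P_m))=\sum_mP_mE_m,\qquad \mathbf{while}(E,P)=\sum_{k\ge0}E_0(PE_1)^k,$$

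where the series converges. In particular, $W=\mathbf{while}(E,P)$ satisfies

$$W=E_0+WPE_1=\mathbf{if}\big(E,(\mathbf{skip},\ P;W)\big).\tag{1}$$

We will also use the following identity for linear maps, and its mirror image:

$$((P\otimes Q)\rho)_1=P\rho_1\quad\text{if $Q$ preserves trace.}\tag{2}$$

It is clear for $\rho=\alpha\otimes\beta$, and such operators span the space.

### Judgments

A judgment $\Gamma\vdash P\sim Q:A\Rightarrow B$ concerns a set $X$ of left and right variables. Programs act as the identity on variables they do not mention. A *witness at $\rho$* is a coupling $\sigma$ of $P\rho_1$ and $Q\rho_2$ such that

$$\operatorname{tr}A\rho\le\operatorname{tr}B\sigma+\operatorname{tr}\rho-\operatorname{tr}\sigma.\tag{3}$$

The judgment is *valid* if it has a witness at every state satisfying the context $\Gamma$. We omit empty contexts. A context is a finite set of conditions of the following kinds.

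- $E\approx F$ says that $\operatorname{tr}E_m\rho_1=\operatorname{tr}F_m\rho_2$ for all $m$.
- $(E,P)\approx(F,Q)$ says that
$$\operatorname{tr}E_0(PE_1)^k\rho_1=\operatorname{tr}F_0(QF_1)^k\rho_2\quad\text{for all }k\ge0.\tag{4}$$
- $[X_1,\dots,X_n]$ says that $\rho$ is separable, that is, a sum of tensor products of states across these blocks of variables.

The first two are *measurement conditions*, and the third is a *separability condition*. Each is evaluated on the reduced state of the variables it mentions.

### Rules

**Atomic rules.** The axioms Skip, Init, UT and SO, and their one-sided forms, are the instances of
$$P\sim Q:(P\otimes Q)^*B\Rightarrow B\qquad(P,Q\text{ atomic}).$$

**Structural rules.**

- *Conseq* decreases the precondition and increases the postcondition.
- *Weaken* enlarges the context.
- *Case* takes a convex combination of the preconditions of otherwise identical judgments.
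- *SC+* derives $\Gamma\vdash P;P'\sim Q;Q':A\Rightarrow C$ from $\Gamma\vdash P\sim Q:A\Rightarrow B$ and $\Delta\vdash P'\sim Q':B\Rightarrow C$. It requires that, whenever $\rho$ satisfies $\Gamma$, every coupling of $P\rho_1$ and $Q\rho_2$ satisfies $\Delta$. The rule *SC* is the case of empty contexts.
- *Frame* derives $\Gamma\cup\{[V,X]\}\vdash P\sim Q:A\otimes C\Rightarrow B\otimes C$ from $\Gamma\vdash P\sim Q:A\Rightarrow B$. Here $C$ is a predicate on a set $V$ of fresh left and right variables.

**Control rules.** These use two side conditions. Each asks for states $\sigma^m$ with $\operatorname{tr}A\rho\le\sum_m\operatorname{tr}B_m\sigma^m$.

- $E\approx F\models A\Rightarrow\{B_m\}$ asks for them at every $\rho$ satisfying $E\approx F$, with $\sigma^m_1=E_m\rho_1$ and $\sigma^m_2=F_m\rho_2$.
- $E\approx I\models A\Rightarrow\{B_m\}$ asks for them at every $\rho$, with $\sigma^m_1=E_m\rho_1$ and $\sum_m\sigma^m_2=\rho_2$.

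Put $J=\mathbf{if}(E,(P_m))$, $J'=\mathbf{if}(F,(Q_n))$, $W=\mathbf{while}(E,P)$ and $W'=\mathbf{while}(F,Q)$.

| Rule | Premises | Side conditions | Conclusion |
|---|---|---|---|
| IF | $P_m\sim Q_n:B_{mn}\Rightarrow C$ for $(m,n)\in S$ | $A=\sum_S(E_m\otimes F_n)^*B_{mn}$; all $P_m,Q_n$ lossless | $J\sim J':A\Rightarrow C$ |
| IF1 | $P_m\sim Q_m:B_m\Rightarrow C$ for all $m$ | $E\approx F\models A\Rightarrow\{B_m\}$ | $E\approx F\vdash J\sim J':A\Rightarrow C$ |
| IF1-L | $P_m\sim Q:B_m\Rightarrow C$ for all $m$ | $E\approx I\models A\Rightarrow\{B_m\}$ | $J\sim Q:A\Rightarrow C$ |
| LP | $P\sim Q:B_1\Rightarrow A$ | $A=\sum_{m=0}^1(E_m\otimes F_m)^*B_m$; $W,W'$ lossless | $W\sim W':A\Rightarrow B_0$ |
| LP1 | $P\sim Q:B_1\Rightarrow A$ | $E\approx F\models A\Rightarrow\{B_0,B_1\}$ | $(E,P)\approx(F,Q)\vdash W\sim W':A\Rightarrow B_0$ |
| LP1-L | $P\sim\mathbf{skip}:B_1\Rightarrow A$ | $E\approx I\models A\Rightarrow\{B_0,B_1\}$; $W$ lossless | $W\sim\mathbf{skip}:A\Rightarrow B_0$ |

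The other seven control rules of [1] reduce to these. IF-w is IF with $S$ the diagonal. IF-L and LP-L are IF1-L and LP1-L with $A=\sum_m(E_m\otimes\mathrm{id})^*B_m$. For this $A$, the states $\sigma^m=(E_m\otimes\mathrm{id})\rho$ give $E\approx I\models A\Rightarrow\{B_m\}$, by (2). The four right-sided rules are mirror images of the left-sided ones.

### The theorem

There are two ways to read "$\rho$ satisfies $\Gamma$".

- In the **printed reading** of [1], $\rho$ satisfies each condition of $\Gamma$ separately.
- In the **joint reading**, a single decomposition serves all the conditions. That is, $\rho$ is a finite sum of states, each of which satisfies every measurement condition of $\Gamma$ and is a tensor product across every separability condition of $\Gamma$.

The chosen reading is used both in validity and in the side condition of SC+. The readings agree when $\Gamma$ contains only measurement conditions, since these are linear. They also agree when $\Gamma$ is a single partition of all the variables. The case studies of [1] use no other contexts.

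**Theorem 1 (Soundness).**

(a) In either reading, every rule other than Frame preserves validity.

(b) In either reading, if the premise of Frame is valid, then its conclusion has a witness at every state
$$\sum_k\rho^k\otimes\tau^k,\tag{5}$$
where each $\rho^k$ is a state on $X$ satisfying $\Gamma$ and each $\tau^k$ is a state of trace 1 on $V$.

(c) In the joint reading, every derivable judgment is valid. In the printed reading, this holds for derivations that apply Frame only to premises with empty context.

The proof of Frame in [1] tacitly assumes the form (5).

## 3. Proof of Theorem 1

### 3.1 Validity is positivity

Let $c_A(\rho)=\operatorname{tr}((I-A)\rho)$, which lies in $[0,\operatorname{tr}\rho]$. Inequality (3) says that $c_B(\sigma)\le c_A(\rho)$. For a postcondition $C$, define

$$K_C=\{(\sigma_1,\sigma_2,t):\ \sigma\ge0,\ t\ge c_C(\sigma)\},\qquad \langle P,Q,A\rangle(\rho)=(P\rho_1,\ Q\rho_2,\ c_A(\rho)).$$

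The set $K_C$ is a convex cone. It is closed: along a convergent sequence of triples the operators $\sigma$ have bounded trace, so a subsequence of them converges.

Write $x\succeq y$ for $x-y\in K_C$, where $C$ is the postcondition of the conclusion being proved. These inequalities can be added, chained and passed to limits. By definition,

$$P\sim Q:A\Rightarrow C\text{ has a witness at }\rho\iff\langle P,Q,A\rangle(\rho)\succeq0.$$

The product coupling $\alpha\otimes\beta/\operatorname{tr}\alpha$, or $0$ if $\alpha=0$, shows that

$$(\alpha,\beta,t)\succeq0\quad\text{whenever }\alpha,\beta\ge0\text{ and }\operatorname{tr}\alpha=\operatorname{tr}\beta\le t.\tag{6}$$

### 3.2 Two inequalities

**Step.** If $\sigma$ is a witness of $P\sim Q:A\Rightarrow B$ at $\rho$, then

$$\langle P;P',\ Q;Q',\ A\rangle(\rho)\succeq\langle P',Q',B\rangle(\sigma).\tag{7}$$

**Split.** Suppose that states $\sigma^{mn}$ and predicates $B_{mn}$ satisfy

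$$\sum_n\sigma^{mn}_1=E_m\rho_1,\qquad\sum_m\sigma^{mn}_2=F_n\rho_2,\qquad\operatorname{tr}A\rho\le\sum_{m,n}\operatorname{tr}B_{mn}\sigma^{mn}.$$

Then, for any branches $P_m$ and $Q_n$,

$$\langle J,J',A\rangle(\rho)\succeq\sum_{m,n}\langle P_m,Q_n,B_{mn}\rangle(\sigma^{mn}).\tag{8}$$

Both inequalities hold because the left side minus the right side is $(0,0,t)$ with $t\ge0$. For (8), this uses $\sum_{m,n}\operatorname{tr}\sigma^{mn}=\operatorname{tr}\rho$.

The side condition of each control rule supplies a split.

- For IF and LP, take $\sigma^{mn}=(E_m\otimes F_n)\rho$ and use (2). Let $B_{mn}$ be the predicate attached to $(m,n)$ in the formula for $A$, or $0$ if there is none.
- For IF1 and LP1, at a state satisfying $E\approx F$, put $(\sigma^m,B_m)$ in position $(m,m)$ and zeros elsewhere.
- For IF1-L and LP1-L, regard the right program as a conditional on the one-outcome measurement $F_0=\mathrm{id}$. Put $(\sigma^m,B_m)$ in position $(m,0)$.

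### 3.3 Atomic rules, structural rules and conditionals

For an atomic rule, $(P\otimes Q)\rho$ is a witness by (2). Conseq and Weaken keep the same witness. Case is the convexity of $K_C$. For SC+, the witness $\sigma$ in (7) satisfies $\Delta$, so the right side of (7) is $\succeq0$ by the second premise.

For IF, IF1 and IF1-L, apply (8). The terms of IF with $(m,n)\notin S$ are $\succeq0$ by (6), since the branches are lossless and $c_0=\operatorname{tr}$. Every other term is zero or is $\succeq0$ by a premise.

### 3.4 Loops

**Lemma 2.** Let $W=\mathbf{while}(E,P)$, let $W'$ be any program, and put $v=\langle W,W',A\rangle$. Let $G$ be a set of joint states such that, for every $\rho\in G$:

(i) $\operatorname{tr}W\rho_1=\operatorname{tr}W'\rho_2$;

(ii) some $\rho'\in G$ satisfies $\rho'_1\le PE_1\rho_1$ and $v(\rho)\succeq v(\rho')$.

Then $v(\rho)\succeq0$ for every $\rho\in G$.

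*Proof.* Iterating (ii) gives $\rho^k\in G$ with $\rho^k_1\le(PE_1)^k\rho_1$ and
$$v(\rho)\succeq v(\rho^k)\succeq(W\rho^k_1,\ W'\rho^k_2,\ 0).$$
Now $0\le W\rho^k_1\le\sum_{j\ge k}E_0(PE_1)^j\rho_1$, which tends to $0$ as the tail of a convergent series. By (i), the positive operator $W'\rho^k_2$ has the same trace as $W\rho^k_1$, so it also tends to $0$. Since the cone is closed, $v(\rho)\succeq0$. ∎

We apply the lemma to the three loop rules at once, with $C=B_0$. For LP1-L, put $Q=W'=\mathbf{skip}$.

**Condition (i).** For LP and LP1-L, let $G$ be the set of all states. Then (i) holds by losslessness.

For LP1, let $G$ be the set of states satisfying (4). Summing (4) over $k$ gives (i). The case $k=0$, together with $\operatorname{tr}\rho_1=\operatorname{tr}\rho_2$, gives $E\approx F$, so the split exists at every $\rho\in G$.

**Condition (ii).** Unfold the loops by (1) and apply (8):

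$$v(\rho)\succeq\langle\mathbf{skip},\mathbf{skip},B_0\rangle(\sigma^{00})+\langle P;W,\ Q;W',\ B_1\rangle(\sigma)+r.$$

Here $\sigma$ is the entry of the split that carries $B_1$, and $r$ is the sum of the remaining terms. We bound the three terms in turn.

- The first is $\succeq0$ by the definition of $K_{B_0}$.
- Let $\rho'$ be a witness at $\sigma$ of the premise $P\sim Q:B_1\Rightarrow A$. By (7), the second term is $\succeq v(\rho')$. Also $\rho'_1=P\sigma_1\le PE_1\rho_1$.
- The term $r$ is zero except in LP, where it is $\langle P;W,\mathbf{skip},0\rangle(\sigma^{10})$ plus its mirror image. By (2), $\sigma^{10}_1=E_1\gamma$ with $\gamma=((\mathrm{id}\otimes F_0)\rho)_1$. By (1) and losslessness,
$$\operatorname{tr}WPE_1\gamma=\operatorname{tr}\gamma-\operatorname{tr}E_0\gamma=\operatorname{tr}\sigma^{10}.$$
So (6) applies to this term, and symmetrically to its mirror image. Thus $r\succeq0$.

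Hence $v(\rho)\succeq v(\rho')$. It remains to check that $\rho'\in G$ for LP1. There $\rho'_1=PE_1\rho_1$ and $\rho'_2=QF_1\rho_2$, so equation $k$ of (4) for $\rho'$ is equation $k+1$ for $\rho$.

Lemma 2 now gives all the loop rules. This proves (a).

### 3.5 Frame

Witnesses add, so consider a single term $\rho\otimes\tau$ of (5). Let $\sigma$ be a witness of the premise at $\rho$. Then $\sigma\otimes\tau$ has the required marginals $P\rho_1\otimes\tau_1$ and $Q\rho_2\otimes\tau_2$.

Put $s=\operatorname{tr}C\tau\in[0,1]$. Multiplying (3) by $s$ and using $\operatorname{tr}\sigma\le\operatorname{tr}\rho$ gives

$$s\operatorname{tr}A\rho\le s\operatorname{tr}B\sigma+\operatorname{tr}\rho-\operatorname{tr}\sigma.$$

This is (3) for the conclusion of Frame, which proves (b).

In the joint reading, every state satisfying $\Gamma\cup\{[V,X]\}$ has the form (5) by definition. In the printed reading the same is true when $\Gamma$ is empty. Induction on derivations now gives (c). ∎

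## 4. The correction is necessary

**Proposition 3.** In the printed reading, rqPD derives an invalid judgment with empty context.

*Proof.* Take a left qubit $x$ and right qubits $y,z$. Let $E$ and $F$ measure $x$ and $y$, respectively, in the computational basis. Let $D_x$ and $D_y$ be the conditionals on these measurements whose branches are all skip. Put

$$A=|0\rangle\langle0|_x\otimes I_y,\qquad B=I_x\otimes|0\rangle\langle0|_y,\qquad C=|1\rangle\langle1|_z.$$

Suppose a state $\rho$ of $x,y$ satisfies $E\approx F$, with common outcome probabilities $p_0,p_1$. Then $\sigma^m=p_m|mm\rangle\langle mm|$ couples $E_m\rho_1$ and $F_m\rho_2$, and
$$\operatorname{tr}A\rho=p_0=\sum_m\operatorname{tr}B\sigma^m.$$
Thus $E\approx F\models A\Rightarrow\{B,B\}$. The rules Skip, IF1 and Frame derive

$$\Delta\vdash D_x\sim D_y:A\otimes C\Rightarrow B\otimes C,\qquad\Delta=\{E\approx F,\ [\{z\},\{x,y\}]\}.\tag{9}$$

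Let $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, and set

$$\omega=\tfrac12\big(|00\rangle\langle00|+|11\rangle\langle11|\big)_{yz},\qquad\theta=|+\rangle\langle+|_x\otimes\omega.$$

The state $\theta$ is fully separable and both measurements are unbiased on it, so it satisfies each condition of $\Delta$. Also $\operatorname{tr}((A\otimes C)\theta)=1/4$.

Every coupling $\sigma$ of the outputs has trace 1 and right marginal $D_y\omega=\omega$. Therefore
$$\operatorname{tr}((B\otimes C)\sigma)=\langle01|\omega|01\rangle=0.$$
Inequality (3) would read $1/4\le0$, so (9) is invalid.

To remove the context, let $R$ and $R'$ be the channels that replace the left state by $|+\rangle\langle+|$ and the right state by $\omega$. Rule SO gives $R\sim R':I/4\Rightarrow A\otimes C$.

On an input of trace $t$, the only coupling of their outputs is $t\theta$, because a state with a marginal of rank at most one is a product. This coupling satisfies $\Delta$, so SC+ and (9) derive

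$$R;D_x\sim R';D_y:\ I/4\Rightarrow B\otimes C.$$

At any input of trace 1, the right output is again $\omega$, and (3) again reads $1/4\le0$. ∎

The error in [1] is in the proof of Frame. It writes $\rho=\sum_k\rho^k\otimes\tau^k$ and applies the premise to each $\rho^k$, although only their sum is known to satisfy $\Gamma$. In the example, $y$ is unbiased but becomes deterministic once $z$ is known. The joint reading supplies the hypothesis that this step needs.
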